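\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Planar traveling waves in Keller--Segel]{A short proof of the stability of planar traveling waves in a Keller--Segel equation on a strip of any width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Choi, Kang and Lee proved that the planar invading waves of a Keller--Segel model of tumor angiogenesis without chemical diffusion are nonlinearly stable on $\R\times\mathbf S^\la$ when the perimeter $\la$ is small. We give a short, self-contained proof. It uses two linear estimates: one of order zero, and one that gains a derivative and is applied three times. The nonlinearity enters only through a product inequality. One further identity, for an auxiliary antiderivative of the density, removes the smallness of $\la$. We also determine how the admissible size of the perturbation must depend on $\la$ as $\la\to0$.
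\end{abstract}

\maketitle

\section{Introduction and main theorems}

A tumor obtains its blood supply by releasing a growth factor that attracts the endothelial cells of nearby vessels. If the diffusion of this factor is neglected, the onset of the process, called angiogenesis, is modeled by the Keller--Segel system \cite{KS,LSN}
\begin{equation}\label{KS}
\pa_t n-\Delta n=-\dv\Big(n\frac{\na c}{c}\Big),\qquad \pa_t c=-cn .
\end{equation}
Here $n$ is the cell density and $c>0$ is the concentration of the growth factor. We take $(x,y)\in\Om=\R\times\mathbf S^\la$, so all functions have period $\la$ in $y$.

An invasion of cells from the left is described by a \emph{planar traveling wave} $(n,c)=(N,C)(x-st)$ with speed $s>0$ and
\begin{equation}\label{front}
(N,C)(-\infty)=(n_-,0),\qquad (N,C)(+\infty)=(0,c_+),\qquad N'(\pm\infty)=C'(\pm\infty)=0,
\end{equation}
where $n_-,c_+>0$. The main theorem of Chae, Choi, Kang and Lee \cite[Theorem 1.1]{CCKL} asserts that such a wave is nonlinearly stable if $\la$ is small. Our aim is a simpler proof of that theorem. The proof turns out to work for every $\la$.

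\subsection{Main theorems}
Let $z=x-st$ and $w(z)=1+e^{sz}$. The space $H^k_w$ is defined by the norm
\[
\|f\|_{H^k_w}^2=\sum_{|\alpha|\le k}\int_\Om|\pa^\alpha f|^2\,w\,dz\,dy,
\]
and $H^k$ is the same space without the weight. As in \cite{CCKL}, we look for solutions of the form
\begin{equation}\label{form}
n=N(z)+\dv\vp(z,y,t),\qquad c=C(z)\,e^{-\psi(z,y,t)},
\end{equation}
where $\vp=(\vp^1,\vp^2)$ and $\psi$ have prescribed initial values $\vp_0$ and $\psi_0$. Set
\[
M_0=\|\vp_0\|_{H^3_w}^2+\|\psi_0\|_{H^3}^2+\|\na\psi_0\|_{H^2_w}^2 .
\]

\begin{theorem}\label{main}
Let $(N,C)$ be a planar traveling wave of \eqref{KS} satisfying \eqref{front}, and let $\la_0>0$ be arbitrary. There are $m_0,C_0>0$, depending only on the wave and on $\la_0$, with the following property. If $0<\la\le\la_0$ and $M_0\le m_0\la$, then \eqref{KS} has a global solution of the form \eqref{form} with $(\vp,\psi)|_{t=0}=(\vp_0,\psi_0)$ and
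\begin{equation}\label{est}
\sup_{t\ge0}\Big(\|\vp\|_{H^3_w}^2+\|\psi\|_{H^3}^2+\|\na\psi\|_{H^2_w}^2\Big)
+\int_0^\infty\Big(\|\na\vp\|_{H^3_w}^2+\|\na\psi\|_{H^2_w}^2\Big)dt\le C_0M_0 .
\end{equation}
The pair $(n,c)$ is the only solution with these data for which $(n-N,\log(C/c))$ belongs to $L^\infty_{loc}([0,\infty);H^2\times H^3)$.
\end{theorem}

The factor $\la$ in the hypothesis cannot be dropped.

\begin{theorem}\label{sharp}
For every wave and every $C_0>0$ there is $m_1>0$ with the following property. For each $\la>0$ there are smooth data with $\vp_0=0$ and $M_0\le m_1\la$ for which no solution of \eqref{KS} of the form \eqref{form} satisfies \eqref{est}.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{main} is \cite[Theorem 1.1]{CCKL}, with $\la_0$ arbitrary and with one necessary correction. There the hypothesis is printed as $M_0\le m_0$, with $m_0$ chosen before $\la$. By Theorem \ref{sharp}, that order of quantifiers fails as soon as $\la\le m_0/m_1$. The reason is that the Sobolev constant of $\Om$ grows like $\la^{-1/2}$. The threshold must therefore depend on $\la$, as it does in the later paper \cite{CC}. With $C_0$ uniform in $\la$, the threshold $m_0\la$ is optimal up to a constant.
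\item The solution is classical in the same sense as in \cite{CCKL}. It lies in the Sobolev class used there, and $(\vp,\psi)$ satisfies the system \eqref{sys} below pointwise for $t>0$. Remark \ref{classical} gives the details.
\item The results of \cite{CCKL} with chemical diffusion are not considered here.
\end{enumerate}
\end{remark}

Section \ref{sec2} recalls the wave and the perturbation equations. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{sharp} in Section \ref{sec4}. Section \ref{sec4} is not needed for the stability proof.

We close the introduction with earlier work. The waves were constructed in \cite{WH}. In one dimension, their stability was proved in \cite{LW} away from vacuum and in \cite{JLW} for the vacuum end state \eqref{front}. Both papers use the antiderivative method for viscous shocks \cite{Go,KM}. Chae and Choi \cite{CC} extended \cite{CCKL} to small chemical diffusion. They also need a thin cylinder, and they describe the removal of that assumption in their setting as very challenging. Perturbations of nonzero mass have been treated by relative entropy in \cite{CKKV}. A three-dimensional result by that method is reported in the introduction of \cite{LL}; we know it only from that account.

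From \cite{CCKL} we take the system \eqref{sys}, the energy $\int w|\vp|^2+\psi^2$ (which in one dimension is that of \cite{JLW}), and the use of the Poincar\'e inequality in $y$. We also use their two sources of decay for $\na\psi$: the term $N\na\psi$ behind the front, and transport against the weight ahead of it. They extract these separately, by cutting the strip at $z=0$, and they repeat the nonlinear argument at each order of differentiation. Here a single weighted functional captures both (Lemma \ref{gain}), and higher orders follow by a linear induction. Cross terms like the one in this functional go back to Matsumura and Nishida \cite{MN}; see \cite{PWZ} for the related effective viscous flux in this model. The identity \eqref{Phi} that removes the thinness is a weighted $H^{-1}$ estimate of the kind familiar for Fokker--Planck equations (compare \cite{Ot}). We have not seen it used for this problem.

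\section{Background}\label{sec2}

\subsection{The traveling wave}
For a wave, the second equation of \eqref{KS} says that $C'/C=N/s$. The first then integrates to $N'=-sN+N^2/s$. Hence $n_-=s^2$ and $N=s^2/(1+e^{s(z-z_0)})$ for some $z_0\in\R$.

The change of variables
\[
(n,c)\longmapsto (s^{-2}n,\,c)\big(z_0+x/s,\;y/s,\;t/s^2\big)
\]
preserves \eqref{KS} and replaces $\la$ by $s\la$. It changes the norms above by factors bounded in terms of $s$ and $z_0$. So we assume from now on that $s=1$ and $z_0=0$. Then
\begin{equation}\label{wave}
w=1+e^z,\qquad N=\frac{C'}{C}=\frac1w,\qquad w''=w'=w-1,\qquad \frac{w'}{w}=1-N .
\end{equation}
Since $N'=N^2-N$, all derivatives of $N$ are bounded.

\subsection{Cole--Hopf transformation}
Write $n=N+u$ and $c=Ce^{-\psi}$, and let $e_1=(1,0)$. Then $-\na c/c=\na\psi-Ne_1$. In the moving frame the time derivative becomes
\[
D=\pa_t-\pa_z,
\]
and \eqref{KS} is equivalent to
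\begin{equation}\label{usys}
Du-\Delta u=\dv G,\qquad D\psi=u,\qquad\text{where } G=N\na\psi-Nue_1+u\na\psi .
\end{equation}
The second equation is solved by
\begin{equation}\label{psi}
\psi(z,y,t)=\psi_0(z+t,y)+\int_0^tu(z+t-\tau,y,\tau)\,d\tau .
\end{equation}
To solve \eqref{usys} it suffices to solve
\begin{equation}\label{sys}
D\vp-\Delta\vp=N\na\psi-Nue_1+F,\qquad D\psi=u,\qquad u=\dv\vp,
\end{equation}
with $F=u\na\psi$.

\subsection{Main propositions for Theorem \ref{main}}
By a \emph{solution of \eqref{sys} on $[0,T]$} we mean one with
\[
\vp\in Y_T:=C([0,T];H^3_w)\cap L^2(0,T;H^4_w),\qquad \psi\in C([0,T];H^3),\qquad \na\psi\in C([0,T];H^2_w).
\]
For such a solution, $\E(T)$ denotes the left side of \eqref{est} with $t$ restricted to $[0,T]$. It is continuous in $T$, and $\E(0)=M_0$. Theorem \ref{main} follows at once from the next two propositions.

\begin{proposition}\label{local}
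For $\la,M>0$ there is $T>0$ such that \eqref{sys} has a solution on $[0,T]$ whenever $M_0\le M$. Moreover, on any interval $[0,T']$, solutions $(u,\psi)\in L^\infty(0,T';H^2\times H^3)$ of \eqref{usys} are determined by their initial values.
\end{proposition}

\begin{proposition}\label{global}
For $\la_0>0$ there are $m_0,C_0>0$ such that, if $\la\le\la_0$ and $M_0\le m_0\la$, then \eqref{sys} has a global solution satisfying \eqref{est}.
\end{proposition}

We use the notation
\[
\int f=\int_\Om f\,dz\,dy,\qquad \|f\|=\|f\|_{L^2},\qquad (f,g)_w=\int w\,f\cdot g,\qquad \|f\|_{k,w}=\|f\|_{H^k_w},
\]
and $\|f\|_w=\|f\|_{0,w}$. Suprema are taken over $t\in[0,T]$, and $\int_0^T$ is an integral in time. We write $a\lesssim b$ if $a\le Kb$ with $K$ depending only on $\la_0$. Smooth compactly supported functions are dense in $H^k_w$, so integration by parts produces no boundary terms.

\section{Uniform in time estimate}\label{sec3}

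\begin{proposition}\label{uniform}
There is $C_1=C_1(\la_0)\ge1$ such that, for $\la\le\la_0$, every solution of \eqref{sys} on $[0,T]$ satisfies
\[
\E(T)\le C_1\big(M_0+\la^{-1}\E(T)^2\big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{global} from Propositions \ref{local} and \ref{uniform}]
Take $C_0=2C_1$ and $m_0=1/(8C_1^2)$. We may assume $M_0>0$. If $\E(T)\le C_0M_0$, then Proposition \ref{uniform} gives $\E(T)\le\frac34C_0M_0$. By continuity, $\E\le C_0M_0$ for as long as the solution exists. Hence Proposition \ref{local} extends the solution indefinitely, by time steps of a fixed length.
\end{proof}

\subsection{Properties of the weight}

\begin{lemma}
If $f\in L^2(0,T;H^3_w)$, $f_t\in L^2(0,T;H^1_w)$ and $g=Df-\Delta f$, then
\begin{align}
\frac12\ddt\|f\|_w^2+\|\na f\|_w^2&=(g,f)_w,\label{heat0}\\
\ddt\|\na f\|_w^2+\|\na^2f\|_w^2&\lesssim\|g\|_w^2+\|\na f\|_w^2.\label{heat1}
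\end{align}
Furthermore, for $\la\le\la_0$,
\begin{align}
\int w'|f|^2&\le4\|\na f\|_w^2 &&(f\in H^1_w),\label{hardy}\\
\|fg\|_{2,w}&\lesssim\la^{-1/2}\|f\|_{2,w}\|g\|_{2,w}&&(f,g\in H^2_w).\label{product}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives \eqref{heat0} with the additional term $\frac12\int(w'-w'')|f|^2$ on the left, and this term is zero. For \eqref{heat1}, apply \eqref{heat0} to $\na f$ and use $(\na g,\na f)_w=-\int g\cdot(w\Delta f+w'f_z)$. The Hardy inequality \eqref{hardy} follows from $\int w'|f|^2=\int w''|f|^2=-2\int w'f\cdot f_z$ and the Cauchy--Schwarz inequality.

The space $H^2$ is an algebra, with a uniform constant for periods in $[\la_0,2\la_0]$. A function of period $\la$ also has period $m\la\in[\la_0,2\la_0]$, where $m=\lceil\la_0/\la\rceil$, and passing to this period multiplies its norm by $\sqrt m$. Thus $\|fg\|_{H^2}\lesssim\la^{-1/2}\|f\|_{H^2}\|g\|_{H^2}$. This gives \eqref{product}, because $\|g\|_{2,w}$ is equivalent to $\|\sqrt w\,g\|_{H^2}$ by \eqref{wave}.
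\end{proof}

\subsection{Proof of Proposition \ref{uniform}}
The next two lemmas are linear. The form of $F$ plays no role in them.

\begin{lemma}\label{zero}
A solution of \eqref{sys} on $[0,T]$ satisfies
\[
\sup\big(\|\vp\|_w^2+\|\psi\|^2\big)+\int_0^T\|\na\vp\|_w^2\lesssim M_0+\Big(\int_0^T\|F\|_w\Big)^2 .
\]
\end{lemma}

\begin{proof}
We have $\frac12\ddt\|\psi\|^2=\int u\psi=-\int\vp\cdot\na\psi$. Adding this to \eqref{heat0} for $\vp$, and using $wN=1$, we get
\begin{equation}\label{phi}
\frac12\ddt\big(\|\vp\|_w^2+\|\psi\|^2\big)+\|\na\vp\|_w^2=-\int u\vp^1+(F,\vp)_w .
\end{equation}
Let a bar denote the average in $y$. Since $\bar u=\pa_z\bar\vp^1$, we have $\int u\bar\vp^1=0$. The Poincar\'e inequality in $y$ therefore gives
\begin{equation}\label{poincare}
\Big|\int u\vp^1\Big|=\Big|\int u(\vp^1-\bar\vp^1)\Big|\le\frac{\la}{2\pi}\|u\|\,\|\vp^1_y\|\le\frac12\|\na\vp\|_w^2+\la^2\|u\|_w^2 .
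\end{equation}

To control $\|u\|_w$ we use another antiderivative of $u$. By \eqref{wave}, $N\na(wu)=\na u+(1-N)ue_1$. So the divergence of the first equation in \eqref{sys} reads
\[
u_t=\dv\big(N\na(wu+\psi)+F\big).
\]
Define $\Phi\in C^1([0,T];H^1_w)$ by
\[
\Phi_t=N\na(wu+\psi)+F,\qquad \Phi(0)=\vp_0 .
\]
Then $\dv\Phi=u$. Hence $(\Phi_t-F,\Phi)_w=\int\na(wu+\psi)\cdot\Phi=-\|u\|_w^2-\int u\psi$, that is,
\begin{equation}\label{Phi}
\frac12\ddt\big(\|\Phi\|_w^2+\|\psi\|^2\big)+\|u\|_w^2=(F,\Phi)_w .
\end{equation}

Put $E=\|\vp\|_w^2+\|\psi\|^2+\la^2(\|\Phi\|_w^2+\|\psi\|^2)$. Adding $\la^2$ times \eqref{Phi} to \eqref{phi} and using \eqref{poincare}, we obtain
\[
\ddt E+\|\na\vp\|_w^2\le2(1+\la)\|F\|_w\sqrt E .
\]
Integrate in time and absorb $\sup\sqrt E$ by Young's inequality.
\end{proof}

\begin{remark}
For the thin cylinders of \cite{CCKL}, the field $\Phi$ is not needed. If $\la\le2$, then $\frac\la{2\pi}\|u\|\|\vp^1_y\|\le\frac12\|\na\vp\|_w^2$, and \eqref{phi} alone proves the lemma.
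\end{remark}

\begin{lemma}\label{gain}
Let $\vp\in C([0,T];H^1_w)\cap L^2(0,T;H^2_w)$, $\na\psi\in C([0,T];L^2_w)$ and $H\in L^2(0,T;L^2_w)$ satisfy
\begin{equation}\label{model}
D\vp-\Delta\vp=N\na\psi+H,\qquad D\psi=\dv\vp .
\end{equation}
Then
\begin{multline*}
\sup\big(\|\na\vp\|_w^2+\|\na\psi\|_w^2\big)+\int_0^T\big(\|\na^2\vp\|_w^2+\|\na\psi\|_w^2\big)\\
\lesssim\|\na\vp(0)\|_w^2+\|\na\psi(0)\|_w^2+\sup\|\vp\|_w^2+\int_0^T\big(\|\na\vp\|_w^2+\|H\|_w^2\big).
\end{multline*}
\end{lemma}

\begin{proof}
Mollification in $(z,y)$ preserves \eqref{model}, apart from adding to $H$ a commutator with $N$ that tends to zero in $L^2(0,T;L^2_w)$. So we may assume that all spatial derivatives of $\vp$ and $\na\psi$ lie in $C([0,T];L^2_w)$.

Write $p=\na\psi$ and $u=\dv\vp$, and set
\[
j=\tfrac12|p|^2-\vp\cdot p,\qquad J=\int wj .
\]
Since $Dp=\na u$, we have
\[
Dj+N|p|^2=p\cdot(\na u-\Delta\vp)-\vp\cdot\na u-H\cdot p .
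\]
Multiply by $w$ and integrate, noting that $\int wDj=\ddt J+\int w'j$. With $\omega=\vp^2_z-\vp^1_y$ we have $\na u-\Delta\vp=(\omega_y,-\omega_z)$. This field is divergence free, so the second derivatives of $\vp$ disappear on integrating by parts:
\[
\int w\,p\cdot(\na u-\Delta\vp)=\int w'\psi_y\,\omega,\qquad
-\int w\,\vp\cdot\na u=\|u\|_w^2+\int w'\vp^1u .
\]
Therefore
\[
\ddt J+\int\Big(1+\frac{w'}2\Big)|p|^2=\int w'\big(\vp\cdot p+\psi_y\,\omega+\vp^1u\big)+\|u\|_w^2-(H,p)_w .
\]
On the left, $1+w'/2\ge w/2$. On the right, $\vp$ occurs undifferentiated only with the factor $w'$, so \eqref{hardy} applies. Thus the right side is $\lesssim(\|\na\vp\|_w+\|H\|_w)\|p\|_w+\|\na\vp\|_w^2$, and
\[
\ddt J+\frac14\|p\|_w^2\lesssim\|\na\vp\|_w^2+\|H\|_w^2 .
\]
Since $\frac14\|p\|_w^2-\|\vp\|_w^2\le J\le\|p\|_w^2+\|\vp\|_w^2$, integration in time gives the stated bound for $\na\psi$. The bound for $\na\vp$ then follows from \eqref{heat1} with $f=\vp$ and $g=Np+H$.
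\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
For $0\le k\le3$, with the convention $\|\cdot\|_{-1,w}=0$, let
\[
X_k=\sup\big(\|\vp\|_{k,w}^2+\|\na\psi\|_{k-1,w}^2\big)+\int_0^T\big(\|\na\vp\|_{k,w}^2+\|\na\psi\|_{k-1,w}^2\big).
\]
If $|\alpha|\le k\le2$, then $(\pa^\alpha\vp,\pa^\alpha\psi)$ solves \eqref{model} with
\[
H=[\pa^\alpha,N]\na\psi-\pa^\alpha(Nu)e_1+\pa^\alpha F,\qquad
\|H\|_w\lesssim\|\na\psi\|_{k-1,w}+\|\na\vp\|_{k,w}+\|F\|_{2,w}.
\]
Summing Lemma \ref{gain} over these $\alpha$ gives
\[
X_{k+1}\lesssim M_0+X_k+\int_0^T\|F\|_{2,w}^2\qquad(k=0,1,2).
\]
Lemma \ref{zero} bounds $X_0$ and $\sup\|\psi\|^2$. Hence
\[
\E(T)\lesssim X_3+\sup\|\psi\|^2\lesssim M_0+\Big(\int_0^T\|F\|_w\Big)^2+\int_0^T\|F\|_{2,w}^2 .
\]
Finally, $F=u\na\psi$, so $\|F\|_{2,w}\lesssim\la^{-1/2}\|u\|_{2,w}\|\na\psi\|_{2,w}$ by \eqref{product}. Each of these two norms is $\lesssim\E(T)^{1/2}$ in both $L^2(0,T)$ and $L^\infty(0,T)$. So both terms involving $F$ are $\lesssim\la^{-1}\E(T)^2$.
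\end{proof}

\subsection{Proof of Proposition \ref{local}}\leavevmode

\emph{Existence.} Let $T\le1$. For smooth compactly supported $f_0$ and $g$, the heat kernel gives a solution of $Df-\Delta f=g$, $f(0)=f_0$, that is smooth and has Gaussian decay in $z$. Applying \eqref{heat0} and \eqref{heat1} to $\pa^\alpha f$ for $|\alpha|\le2$, together with Gronwall's inequality, we find
\begin{equation}\label{maxreg}
\|f\|_{Y_T}\lesssim\|f_0\|_{3,w}+\|g\|_{L^2(0,T;H^2_w)} .
\end{equation}
By density, the solution operator extends to all data for which the right side is finite.

Given $\vp\in Y_T$, put $u=\dv\vp$, define $\psi$ by \eqref{psi}, and let $G[\vp]$ be as in \eqref{usys}. Since $w$ increases, the shifts $f\mapsto f(\cdot+a,\cdot)$ with $a\ge0$ form a strongly continuous contraction semigroup on $H^k_w$, as they do on $H^k$. Thus $\psi\in C([0,T];H^3)$, and $\vp\mapsto\na\psi$ is an affine map into $C([0,T];H^2_w)$ with
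\[
\sup\|\na\psi\|_{2,w}\lesssim\|\na\psi_0\|_{2,w}+\|\vp\|_{Y_T}.
\]
By \eqref{product}, the map $\vp\mapsto G[\vp]\in C([0,T];H^2_w)$ is therefore bounded and Lipschitz on the ball $\|\vp\|_{Y_T}\le R$, with a constant $L=L(R,M,\la)$ independent of $T$.

Let $\Gamma\vp$ be the solution of $Df-\Delta f=G[\vp]$, $f(0)=\vp_0$. On this ball, \eqref{maxreg} gives
\[
\|\Gamma\vp\|_{Y_T}\lesssim\sqrt M+L\sqrt T,\qquad
\|\Gamma\vp-\Gamma\tilde\vp\|_{Y_T}\lesssim L\sqrt T\,\|\vp-\tilde\vp\|_{Y_T}.
\]
Choose $R$ to be a large multiple of $\sqrt M$, and then choose $T$ small. Then $\Gamma$ is a contraction of the ball, and its fixed point solves \eqref{sys}.

\emph{Uniqueness.} Let $\delta u$, $\delta p$ and $\delta G$ be the differences of $u$, $\na\psi$ and $G$ for two solutions of \eqref{usys} with the same data. Since $H^2\subset L^\infty$, we have $|\delta G|\le K(|\delta u|+|\delta p|)$ for some $K$. Hence
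\[
\frac12\ddt\big(\|\delta u\|^2+\|\delta p\|^2\big)=\int(\delta p-\delta G)\cdot\na\delta u-\|\na\delta u\|^2\le(K+1)^2\big(\|\delta u\|^2+\|\delta p\|^2\big).
\]
So $\delta u=0$, and the two functions $\psi$ agree by \eqref{psi}. This completes the proof of Proposition \ref{local}, and with it that of Theorem \ref{main}. \qed

\begin{remark}[Regularity]\label{classical}
The equations \eqref{usys} hold in $C([0,T];L^2)$, and $\psi$ is $C^1$ in space and time. Also $G\in C([0,T];H^2)\cap C^1([0,T];L^2)$, so $G$ is H\"older continuous by interpolation. Interior Schauder theory for the heat equation then makes $\vp_t$ and $\na^2\vp$ continuous for $t>0$. Thus \eqref{sys} holds classically.

For data of this regularity one cannot also require $c\in C^2$. In the original frame, $\sigma=\Delta\log c+n$ satisfies
\[
\sigma_t+n\sigma=n^2-\na n\cdot\na\log c\in L^2(0,T;L^\infty),
\]
so a local unboundedness of $\Delta\psi_0\in H^1$ persists for all time. On the other hand, the proof is unchanged if $H^3,H^2$ are replaced by $H^{k+1},H^k$ for any $k\ge2$. For $k=4$ it yields $n$ and $c$ of class $C^2$ in space.
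\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{sec4}

Fix $g\in C_c^\infty(\R)$ with $g(0)=1$, and take $\vp_0=0$ and $\psi_0=Ag(z)$ with $A>0$. Then $M_0=K\la A^2$, where $K$ depends only on $g$. Suppose that a solution with these data satisfies \eqref{est}.

The density solves $Dn-\Delta n=\dv(nq)$, where $q=\na\psi-Ne_1$ is bounded. Its negative part $n^-\le|u|$ lies in $H^1$, vanishes at $t=0$, and satisfies
\[
\frac12\ddt\|n^-\|^2+\|\na n^-\|^2\le\|q\|_{L^\infty}\|n^-\|\,\|\na n^-\| .
\]
Hence $n\ge0$, and so $u\ge-N\ge-1$. By \eqref{psi}, $\psi(-t,y,t)\ge A-t$. For $0\le t\le A/2$ it follows that
\[
\frac{\la A^2}{4}\le\int_0^\la\psi(-t,y,t)^2\,dy\le2\|\psi\|\,\|\psi_z\| .
\]
Squaring, integrating over $[0,A/2]$ and using \eqref{est}, we get
\[
\frac{\la^2A^5}{32}\le4(C_0M_0)^2=4C_0^2K^2\la^2A^4 .
\]
This is false for $A=129\,C_0^2K^2$. The theorem follows with $m_1=KA^2$. \qed

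\end{document}
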